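\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\GE}{\Gamma_{\rm E}}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sneutrino Inflatons and Curvaton in a Thermal Plasma}

\vspace{1cm}
{\bf Abstract}
\end{center}

We treat analytically the scenario in which right-handed sneutrinos supply both the inflaton and the curvaton, without an ansatz for the seesaw Yukawa matrix.
The coupling through which the curvaton decays also gives it a thermal mass, which suppresses its abundance by an inverse Coulomb factor fixed by the effective neutrino mass.
For gradual decay with a constant width we prove two-sided bounds on the curvature perturbation and on $f_{\rm NL}$.
For a general temperature-dependent rate we prove an upper bound on the curvature perturbation.
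If two right-handed neutrinos generate the neutrino masses and the curvaton starts to oscillate after reheating, $r<0.034$ and the leading-order thermal mass limit the curvaton mass to $m_\sigma<1.0\times10^{7}$~GeV for the normal hierarchy and $3.1\times10^{5}$~GeV for the inverted one, at constant width.
These limits are three to four orders of magnitude below the previous ones.
They become $5.5\times10^8$~GeV and $9.0\times10^7$~GeV if the rate is only required to reach the vacuum width for $T<m_\sigma/2$.
For three sneutrinos we determine the attainable range of $n_s$ and its running, reconstruct the inflaton masses, and give an example that agrees with present data within $1\sigma$.

\section{Introduction}

In the supersymmetric seesaw model, the Majorana mass of a right-handed neutrino provides a quadratic potential for its scalar partner, which can then drive chaotic inflation~\cite{msyy}.
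A single sneutrino yields too large a tensor-to-scalar ratio $r$, but a second one can lower $r$ by acting as a curvaton~\cite{curvaton}.
Haba, Takahashi and Yamada~\cite{hty} observed that the curvaton width is then tied to the active neutrino masses.
With an ansatz for the Yukawa matrix and zero-temperature equations of motion, they found numerically that the scenario agreed with the data of 2017 at $2\sigma$, though not at $1\sigma$, for curvaton masses $m_\sigma\lesssim10^{10}$~GeV.
The constraints are now~\cite{balkenhol,planckng}
\begin{align}
&r<0.034\ \ (95\%\ {\rm CL}),\qquad f_{\rm NL}=-0.9\pm5.1,\nonumber\\
&n_s=0.9682\pm0.0032\ \ ({\rm CMB}),\qquad n_s=0.9728\pm0.0029\ \ ({\rm CMB+DESI}).
\label{data}
\end{align}

Here we remove the ansatz, include the plasma, and replace the numerical scan by exact formulas and inequalities.
The main result is the relation Eq.~(\ref{master}) between $m_\sigma$, $r$ and the effective neutrino mass, together with the mass bounds Eqs.~(\ref{mmax}) and (\ref{robust}).
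The plasma does not reduce the predictive power of the scenario.
The thermal mass and the width come from the same Yukawa coupling, and the resulting suppression of the curvaton abundance depends on neutrino parameters alone.
It amounts to a factor of 17 for the normal hierarchy and 42 for the inverted hierarchy in the setting of Ref.~\cite{hty}.

Several earlier works are close to ours.
The model with one quadratic inflaton and one quadratic curvaton has been surveyed in Refs.~\cite{bcl,fky}.
Ref.~\cite{efs} proposed lowering $n_s$ with two sneutrino inflatons and a sneutrino curvaton, and sampled that model numerically.
We use its field content and solve the inverse problem in closed form.
Ref.~\cite{mcdonald} pointed out the thermal mass of a sneutrino curvaton and estimated when it can be ignored, and Ref.~\cite{mnt} studied thermal effects on general curvatons.
We compute the effect for any ratio of thermal to bare mass.
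Gradual curvaton decay has been computed numerically, for a constant width in Refs.~\cite{mwu,svw} and for model temperature dependences in Ref.~\cite{kitajima}, which also related the curvature perturbation to entropy production.
To our knowledge, the inequalities Eqs.~(\ref{Qbounds}) and (\ref{RT}) have not been proved before.

Section~2 specifies the model and the assumptions.
Section~3 contains the calculation, followed by its consequences.
In Section~4 we examine corrections to the assumed thermal history, and Section~5 is a summary.

\section{Model}

We set the reduced Planck mass $M_P=2.435\times10^{18}$~GeV to one.
The Lagrangian is that of Ref.~\cite{hty}.
For canonically normalized right-handed neutrino superfields $N_i$, the masses and couplings follow from
\begin{align}
W=W_{\rm MSSM}+\frac12\sum_iM_iN_i^2+\sum_{i,\alpha}h_{i\alpha}N_iH_uL_\alpha .
\end{align}
The singlets have the no-scale K\"ahler potential $-3\ln\varrho$, where $\varrho={\cal T}+{\cal T}^\dagger-\frac13\sum_i|\tilde N_i|^2$, ${\cal T}$ is a modulus and $N_i=\tilde N_i/\sqrt\varrho$.
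As in Ref.~\cite{hty}, we take $\varrho$ to be stabilized and the MSSM scalars to sit at the origin.
The singlet kinetic term is
\begin{align}
\frac1\varrho\sum_i|\partial\tilde N_i|^2+\frac{3}{\varrho^2}\Big|\partial{\cal T}-\frac13\sum_i\tilde N_i^\dagger\partial\tilde N_i\Big|^2 .
\end{align}
The combination in the second term has real part $\partial\varrho/2=0$, and its imaginary part vanishes for radial motion at fixed ${\rm Im}\,{\cal T}$ (cf.\ Ref.~\cite{msyy}).
The fields $\phi_i=\sqrt2|N_i|$ are therefore canonical even if several of them are transplanckian, and $V=\frac12\sum_iM_i^2\phi_i^2$.

We write $h=(\sqrt2/v)\sqrt M\,O\sqrt m\,U_{\rm PMNS}$~\cite{ci}, where $v=246$~GeV, $m_j$ are the active neutrino masses and $O$ is any complex orthogonal matrix.
The vacuum widths are~\cite{hty}
\begin{align}
\Gamma_i=\frac{(hh^\dagger)_{ii}M_i}{4\pi}=\frac{\tilde m_iM_i^2}{2\pi v^2},\qquad
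\tilde m_i\equiv\sum_j|O_{ij}|^2m_j .
\label{width}
\end{align}
Since $\sum_j|O_{ij}|^2\ge|\sum_jO_{ij}^2|=1$, the effective mass $\tilde m_i$ is at least the lightest neutrino mass~\cite{fhy}.
If only two right-handed neutrinos take part in the seesaw, the sum runs over the two massive states.
With the oscillation data used in Ref.~\cite{hty},
\begin{align}
\tilde m_i\ge8.68~{\rm meV}\ \ ({\rm normal}),\qquad \tilde m_i\ge49.3~{\rm meV}\ \ ({\rm inverted}).
\label{mtilde}
\end{align}
The ansatz of that reference saturates Eq.~(\ref{mtilde}) for the curvaton.

One sneutrino is the curvaton $\sigma$.
Its mass, width, effective neutrino mass and squared Yukawa coupling are denoted by $m_\sigma$, $\Gamma_\sigma$, $\tilde m$ and $h^2=2\tilde m m_\sigma/v^2$.
From now on $\phi_i$ stands for the heavier sneutrinos, which drive inflation, and a star marks horizon exit of the pivot scale.

After reheating, $\sigma$ is immersed in an MSSM plasma with
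\begin{align}
\rho_\gamma=3b^2T^4,\qquad b=\sqrt{\pi^2g_{\rm eff}/90}=5.01,\qquad g_{\rm eff}=915/4 .
\end{align}
The leading field-dependent free energy is $\frac18T^2\sum_{k,l}|W_{kl}|^2$~\cite{ce}.
The two components of the $LH_u$ pair contribute $4h^2|N|^2=2h^2\sigma^2$ to the sum, which gives the thermal mass
\begin{align}
m_T^2=\frac\xi2h^2T^2 .
\end{align}
Here $\xi=1$ at leading order.
We keep the constant $\xi$ to display the sensitivity to higher orders, and set $\xi=1$ in all numbers.
In the radiation era $T^2=1/(2bt)$, so $m_T^2=\kappa/t$ with $\kappa=\xi h^2/(4b)$.
The importance of the thermal mass is measured by
\begin{align}
\eta\equiv\frac{\kappa}{2m_\sigma}=\frac\pi2\,\xi K,\qquad
K\equiv\frac{\Gamma_\sigma}{b\,m_\sigma^2}=\frac{\tilde m}{0.782~{\rm meV}} ,
\label{eta}
\end{align}
from which $m_\sigma$ has dropped out.

Our results rest on three assumptions, the last two of which are examined in Section~4.
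\begin{enumerate}
\item[(i)] Inflation is treated at leading order in slow roll, with $\sigma$ frozen and negligible in the energy density.
\item[(ii)] The inflatons have decayed into a thermal bath before $\sigma$ starts to move. For the width $\Gamma_\phi$ of the last inflaton, this means $\Gamma_\phi\gg\max(m_\sigma,\kappa)$.
\item[(iii)] Until it oscillates with negligible thermal mass, $\sigma$ is subdominant, obeys $h\sigma\ll T$, and is damped only by the expansion. Afterwards it is a pressureless fluid that decays into the bath.
\end{enumerate}

\section{Analytic calculation}

\subsection{$\delta N$ formalism}

The curvature perturbation is the fluctuation of the number of $e$-folds $N$ up to a final slice of uniform density~\cite{deltaN}.
Let $\Sigma$ be the factor by which curvaton decay raises the comoving entropy.
At fixed final temperature the scale factor obeys $a^3\propto\Sigma$, so
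\begin{align}
N=\cN+\frac13\ln\Sigma+{\rm const},\qquad \cN\equiv\frac14\sum_i\phi_{i*}^2 ,
\end{align}
where $\cN$ is the slow-roll number of $e$-folds.
We shall see that $\Sigma$ depends on $\sigma_*$ only through an abundance parameter $p\propto\sigma_*^2$.
Define
\begin{align}
D\equiv p\,\partial_p,\qquad R\equiv D\ln\Sigma,\qquad Q\equiv DR .
\end{align}
The quantity $R$ is the transfer efficiency of Ref.~\cite{svw}.
The derivatives of $N$ with respect to $\sigma_*$ are $N_\sigma=2R/(3\sigma_*)$ and $N_{\sigma\sigma}=2(2Q-R)/(3\sigma_*^2)$.
The standard $\delta N$ expressions become
\begin{align}
&P_\zeta=\frac{V_*}{12\pi^2}\left(\cN+N_\sigma^2\right),\qquad r=\frac{8}{\cN+N_\sigma^2},
\label{r}\\
&f_{\rm NL}=w^2f_\sigma+\frac{5\cN r^2}{768},\qquad
\tau_{\rm NL}=w^3\Big(\frac65f_\sigma\Big)^2+\frac{\cN r^3}{2048},
\label{fnl}
\end{align}
with
\begin{align}
w\equiv1-\frac{r\cN}{8},\qquad f_\sigma\equiv\frac{5\,(2Q-R)}{4R^2}.
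\label{fsigma}
\end{align}
We take $\cN\le60$.
For $r<0.034$ one then has $N_\sigma^2>175$ and $w>0.745$, and the last terms in Eq.~(\ref{fnl}) are below $5\times10^{-4}$.

For the scale dependence, put $\mu_i=2M_i^2/V$ and let $\langle\cdots\rangle$ be the average weighted by the energy fractions $\Omega_i=M_i^2\phi_i^2/(2V)$.
Write $\bar\mu=\langle\mu\rangle$ and ${\cal V}=\langle\mu^2\rangle-\bar\mu^2$, and note that $\cN=\langle1/\mu\rangle$.
The slow-roll equations $\dd\ln\phi_i^2/\dd\ln k=-\mu_i$ imply
\begin{align}
\frac{\dd\ln V}{\dd\ln k}=-\bar\mu,\qquad
\frac{\dd\cN}{\dd\ln k}=-1,\qquad
\frac{\dd\ln\Omega_i}{\dd\ln k}=\bar\mu-\mu_i,\qquad
\frac{\dd\bar\mu}{\dd\ln k}=\bar\mu^2-{\cal V}.
\end{align}
Differentiating Eq.~(\ref{r}) at constant $N_\sigma$ gives the spectral index and its running,
\begin{align}
n_s=1-\bar\mu-\frac r8,\qquad \alpha_s={\cal V}-\bar\mu^2-\frac{r^2}{64}.
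\label{ns}
\end{align}

\subsection{Procedure for the analytic calculation}

It remains to find $p$, $R$ and $Q$.
We first follow the onset of oscillation, and then the decay.

\paragraph{Onset of oscillation.}
Under assumptions (ii) and (iii),
\begin{align}
\ddot\sigma+\frac{3}{2t}\dot\sigma+\Big(m_\sigma^2+\frac\kappa t\Big)\sigma=0,\qquad\sigma(0)=\sigma_* .
\label{eom}
\end{align}
In the variable $\tau=m_\sigma t$, the function $\psi=\tau^{3/4}\sigma$ satisfies
\begin{align}
\frac{\dd^2\psi}{\dd\tau^2}+\Big[1+\frac{2\eta}{\tau}-\frac{l(l+1)}{\tau^2}\Big]\psi=0,\qquad l=-\frac14 .
\end{align}
This is the radial equation for an attractive Coulomb potential.
Its solution with behavior $C\tau^{l+1}$ at the origin oscillates with unit amplitude at infinity when $C=2^le^{\pi\eta/2}|\GE(l+1+i\eta)|/\GE(2l+2)$, where $\GE$ is Euler's gamma function~\cite{dlmf}.
At late times, therefore, $\rho_\sigma=m_\sigma^2\sigma_*^2/(2C^2\tau^{3/2})$, or
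\begin{align}
\rho_\sigma=\frac{\sqrt2\,\GE(5/4)^2}{\pi}\,\frac{m_\sigma^2\sigma_*^2}{(m_\sigma t)^{3/2}}\,S(\eta),\qquad
S(\eta)\equiv\frac{e^{-\pi\eta}\,\GE(3/4)^2}{|\GE(3/4+i\eta)|^2}.
\label{S}
\end{align}
The whole effect of the thermal mass is the factor $S$, and $S(0)=1$.
Stirling's formula gives
\begin{align}
S=\frac{\GE(3/4)^2}{2\pi\sqrt\eta}\left[1+O(\eta^{-2})\right]\simeq\frac{0.239}{\sqrt\eta}\qquad(\eta\gg1).
\end{align}
Moreover, $S$ is decreasing.
Indeed, the product formula for $\GE$ yields
\begin{align}
\frac{\dd\ln S}{\dd\eta}=-\pi+\sum_{n\ge0}\frac{2\eta}{(n+\frac34)^2+\eta^2}
\le-\pi+\sum_{n\ge0}\frac{2\eta}{(n+\frac12)^2+\eta^2}=\pi(\tanh\pi\eta-1)<0 .
\end{align}

We normalize $p$ so that, before domination or decay,
\begin{align}
\frac{\rho_\sigma}{\rho_\gamma}=4\nu\sqrt{\Gamma_\sigma t},\qquad\nu\equiv\frac{2p}{3\sqrt\pi}.
\label{init}
\end{align}
With $\rho_\gamma=3/(4t^2)$, Eq.~(\ref{S}) gives
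\begin{align}
p=\frac{\GE(5/4)^2}{\sqrt{2\pi}}\,S(\eta)\,\sigma_*^2\sqrt{\frac{m_\sigma}{\Gamma_\sigma}} .
\label{p}
\end{align}
Eq.~(\ref{init}) is the initial condition, at $\Gamma_\sigma t\to0$, for
\begin{align}
\dot\rho_\sigma=-(3H+\Gamma)\rho_\sigma,\qquad
\dot\rho_\gamma=-4H\rho_\gamma+\Gamma\rho_\sigma,\qquad 3H^2=\rho_\sigma+\rho_\gamma .
\label{fluid}
\end{align}

\paragraph{Constant width: lower bound on $Q$.}
Take $\Gamma=\Gamma_\sigma$.
Eq.~(\ref{fluid}) implies $\dd^2(a^2)/\dd t^2=a^2\rho_\sigma/3$ and $\rho_\sigma\propto e^{-\Gamma_\sigma t}a^{-3}$.
With $x=\Gamma_\sigma t$ and $y\propto a^2$, the system reduces to
\begin{align}
y''=\nu e^{-x}y^{-1/2},\qquad y(0)=0,\quad y'(0)=1 .
\label{y}
\end{align}
Since $y\ge x$, the limit $y'(\infty)$ is finite.
Comparison with the solution $y=x$ for $\nu=0$ shows that
\begin{align}
\Sigma=\lim_{x\to\infty}(y/x)^{3/2}=y'(\infty)^{3/2}.
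\end{align}
In conformal time Eq.~(\ref{y}) is regular at the origin, so $y=x+\frac43\nu x^{3/2}+O(x^2)$ is a smooth function of $\sqrt x$ and $\nu$.

For small $\nu$ we iterate Eq.~(\ref{y}).
The first-order term of $y'(\infty)$ is $\sqrt\pi\,\nu$.
The coefficient of $\nu^2$ is
\begin{align}
-\frac12\int_0^\infty\!\dd x\int_0^x\!\dd x_1\,\frac{(x-x_1)\,e^{-x-x_1}}{x^{3/2}x_1^{1/2}}
=-\int_0^1\dd j\,\frac{1-j^2}{1+j^2}=-\frac{\pi-2}{2},
\end{align}
where we substituted $x_1=j^2x$.
Hence
\begin{align}
\ln\Sigma=p-\frac{2(\pi-1)}{3\pi}p^2+O(p^3),\qquad
f_\sigma=\frac{5}{4R}-\frac{10(\pi-1)}{3\pi}+O(R).
\label{small}
\end{align}
In particular, $R/p\to1$ as $p\to0$.

For general $\nu$ we show that the volume $y^{3/2}$ is convex in $\nu$.
Introduce the linearized operator ${\cal L}=\partial_x^2+y''/(2y)$.
Differentiating Eq.~(\ref{y}) with respect to $x$ shows that the positive function $z=y'+\frac23y$ obeys ${\cal L}z=0$.
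Differentiating with respect to $\nu$, denoted by a subscript, gives ${\cal L}y_\nu=y''/\nu$, and then
\begin{align}
{\cal L}y_{\nu\nu}&=-\frac{y''y_\nu}{\nu y}+\frac{3y''y_\nu^2}{4y^2},\\
{\cal L}\Big(\frac{y_\nu^2}{2y}\Big)&=\frac{y''y_\nu}{\nu y}-\frac{3y''y_\nu^2}{4y^2}+\frac1y\Big(y_\nu'-\frac{y_\nu y'}{y}\Big)^2 .
\end{align}
The sum $\chi=y_{\nu\nu}+y_\nu^2/(2y)$ thus satisfies $(z\chi'-z'\chi)'=z\,{\cal L}\chi\ge0$.
Near the origin $\chi=O(x^2)$, $\chi'=O(x)$, $z\to1$ and $z'=O(x^{-1/2})$, so the Wronskian $z\chi'-z'\chi$ starts from zero.
It follows that $\chi/z$ is non-decreasing, and so $\chi\ge0$.
Therefore $\partial_\nu^2y^{3/2}=\frac32y^{1/2}\chi\ge0$ for all $x$, and the limit $\Sigma$ is convex in $p$.
This means
\begin{align}
Q-R(1-R)=\frac{p^2}{\Sigma}\frac{\dd^2\Sigma}{\dd p^2}\ge0 .
\label{lower}
\end{align}

\paragraph{Constant width: upper bound on $Q$.}
Now use the variables
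\begin{align}
q=\frac{3\rho_\sigma}{3\rho_\sigma+4\rho_\gamma}\in(0,1),\qquad\gamma=\frac{\Gamma_\sigma}{H}\equiv2e^{2\ell}.
\end{align}
Eq.~(\ref{fluid}) gives $\dd\ln a/\dd\ell=1+q/3$, so that $\ln\Sigma=\int_{-\infty}^\infty q\,\dd\ell$.
It also gives
\begin{align}
\frac{\dd q}{\dd\ell}=A(q)-\gamma B(q),\qquad
A(q)=q(1-q)\Big(1+\frac q3\Big),\qquad B(q)=q\Big(1+\frac q3\Big)^2,
\label{q}
\end{align}
with $q\simeq3\nu e^\ell$ as $\ell\to-\infty$.
The response $u=Dq$ starts in the same way and obeys
\begin{align}
\frac{\dd u}{\dd\ell}=(A_q-\gamma B_q)\,u,\qquad
\frac{\dd}{\dd\ell}\frac{Du}{u}=(A_{qq}-\gamma B_{qq})\,u .
\label{u}
\end{align}
Since $A_q\le1\le B_q$, both $q$ and $u$ lie between $0$ and $3\nu e^{\ell-\gamma/2}$, and $Du/u$ is bounded.
We may therefore differentiate $\ln\Sigma$ twice under the integral.
Then $R$ and $Q$ are the limits at $\ell\to\infty$ of
\begin{align}
\hat R(\ell)=\int_{-\infty}^\ell u\,\dd\ell',\qquad\hat Q(\ell)=\int_{-\infty}^\ell Du\,\dd\ell' .
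\end{align}
Eqs.~(\ref{q}) and (\ref{u}) lead to the two identities
\begin{align}
\frac{\dd}{\dd\ell}\,\frac{u}{q(1+q/3)}=-\Big(1+\frac\gamma3\Big)u,\qquad
\frac{\dd}{\dd\ell}\,\frac uA=-\gamma u\,\frac{\dd}{\dd q}\,\frac{1+q/3}{1-q}.
\end{align}
Both ratios on the left start from one and stay positive.
The first identity therefore gives $0<\hat R\le R<1$, and the second gives $u\le A$.

Because $u>0$, we can use $\hat R$ as the independent variable.
The function ${\cal E}=\hat Q-A(\hat R)$ vanishes at $\hat R=0$ together with its first derivative.
From $\dd\hat Q/\dd\hat R=Du/u$ and Eq.~(\ref{u}),
\begin{align}
\frac{\dd^2{\cal E}}{\dd\hat R^2}=2\Delta,\qquad\Delta\equiv\hat R-q-\frac\gamma3(2+q).
\end{align}
To find the sign of $\Delta$, we use $u\le A$, $A>0$ and $\dd\gamma/\dd\ell=2\gamma$, which give
\begin{align}
\frac{\dd\Delta}{\dd\ell}\le\gamma\Big[\Big(1+\frac\gamma3\Big)B-\frac23(2+q)\Big].
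\end{align}
At early times $\Delta\to0$ and the bracket tends to $-4/3$, so $\Delta$ starts out negative.
Suppose that it has a first zero.
There $\hat R<1$ implies $1+\gamma/3<3/(2+q)$, and the bracket is smaller than
\begin{align}
\frac{q^3+4q^2+q-8}{3(2+q)}<0 .
\end{align}
A function cannot reach zero from below with negative slope.
Hence $\Delta<0$ throughout, and ${\cal E}\le0$.
Together with Eq.~(\ref{lower}), we have shown that for every $p>0$
\begin{align}
0<R<1,\qquad R(1-R)\le Q\le R(1-R)\Big(1+\frac R3\Big).
\label{Qbounds}
\end{align}

Inserting this into Eq.~(\ref{fsigma}), we find
\begin{align}
\frac{5}{4R}-\frac52\ \le\ f_\sigma\ \le\ \frac{5}{4R}-\frac53-\frac{5R}{6}.
\label{fbounds}
\end{align}
The right-hand side is the familiar sudden-decay formula~\cite{svw}, which is thus an exact upper bound.
Integrating $Q=\dd R/\dd\ln p$ with $R/p\to1$ at $p\to0$ gives
\begin{align}
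R\,(1-R)^{-3/4}(1+R/3)^{-1/4}\le p\le\frac{R}{1-R}.
\label{pbounds}
\end{align}
The combination needed below is $\beta\equiv R^2/p$.
It obeys
\begin{align}
R(1-R)\le\beta\le R\,(1-R)^{3/4}(1+R/3)^{1/4}\le\beta_{\max}=0.3163,
\label{beta}
\end{align}
where the maximum lies at $R=\sqrt{5/2}-1$.

These results can be checked against the numerical solution of Ref.~\cite{svw}.
That solution has the constant $-2.27$ in $f_\sigma$ at small $R$, and Eq.~(\ref{small}) gives $-2.272$.
It has $f_\sigma=0$ at $R=0.53$, and Eq.~(\ref{fbounds}) confines the zero to $0.5\le R\le0.582$.

\paragraph{Temperature-dependent rate.}
The vacuum width equals the Hubble rate at $T\simeq\sqrt K\,m_\sigma$.
A constant width is thus accurate for $K\ll1$.
For $K\gtrsim1$, thermal blocking and scattering alter the rate.
To cover this case, let $\Gamma(T)\ge0$ be any continuously differentiable function that grows at most linearly at large $T$ and satisfies
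\begin{align}
\Gamma(T)\ge\Gamma_\sigma\quad{\rm for}\quad T<T_b .
\end{align}
Above $T_b$ the decay may be blocked completely.

Put $\theta=\Gamma\rho_\sigma/(4H\rho_\gamma)$, so that $\dd\ln T/\dd\ln a=-(1-\theta)$.
Initially $\theta\to0$.
At a point with $\theta=1$, both $\rho_\gamma$ and $\Gamma$ would be stationary, and $\dd\ln\theta/\dd\ln a=-3-\Gamma/H-\dd\ln H/\dd\ln a\le-1$.
So $\theta$ never reaches one, and $T$ decreases monotonically.
We can then use the variables
\begin{align}
s=\sqrt{\frac{\Gamma_\sigma}{2bT^2}},\qquad X=\frac{3\rho_\sigma}{4\rho_\gamma},\qquad\gamma_T(s)=\frac{\Gamma(T)}{bT^2},
\end{align}
in which Eq.~(\ref{fluid}) reads
\begin{align}
\frac{\dd\ln X}{\dd\ln s}=1-\Phi,\qquad
\Phi=\frac{\gamma_T}{1-\theta}\,\frac{1+X}{\sqrt{1+4X/3}},\qquad
\theta=\frac{\gamma_TX}{3\sqrt{1+4X/3}},
\end{align}
with $X\simeq3\nu s$ as $s\to0$.

At fixed $s$, both $\theta$ and $(1+X)/\sqrt{1+4X/3}$ are non-decreasing in $X$, and hence so is $\Phi$.
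This has two consequences.
First, $\Phi\ge\gamma_T$.
Since $\gamma_T\ge2s^2$ beyond $s_b\equiv s(T_b)$, we get
\begin{align}
X\le3\nu s\,\min\big(1,e^{s_b^2-s^2}\big),\qquad s_b^2=\frac K2\Big(\frac{m_\sigma}{T_b}\Big)^2 .
\label{X}
\end{align}
Second, $\delta\equiv D\ln X$ starts from one and obeys $\dd\delta/\dd\ln s=-X(\partial_X\Phi)\,\delta$, so $0<\delta\le1$.

The comoving entropy ${\cal S}=4\rho_\gamma a^3/(3T)$ and the comoving curvaton energy $E=\rho_\sigma a^3$ satisfy $T\dd{\cal S}=-\dd E$ and $E=XT{\cal S}$.
It follows that $\dd\ln({\cal S}+E/T)=X(1+X)^{-1}\dd\ln s$.
As $X$ vanishes at both ends,
\begin{align}
\ln\Sigma=\int_0^\infty\frac{X}{1+X}\frac{\dd s}{s},\qquad
R=\int_0^\infty\frac{X\,\delta}{(1+X)^2}\frac{\dd s}{s},
\end{align}
where Eq.~(\ref{X}) justifies the differentiation.
Now apply $X/(1+X)^2\le(3\sqrt3/16)\sqrt X$, insert Eq.~(\ref{X}), and integrate by parts.
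The result is
\begin{align}
0<R\le\frac98\sqrt\nu\int_0^\infty\dd j\,e^{-j}\,(s_b^2+2j)^{1/4}\le\frac98\sqrt\nu\,(s_b^2+2)^{1/4},
\end{align}
with Jensen's inequality in the last step.
For every such rate and every $p$ we therefore have
\begin{align}
\beta\le\frac{27}{32\sqrt\pi}\sqrt{2+s_b^2}.
\label{RT}
\end{align}

\subsection{Results of the analytic calculation}

Eliminating $\sigma_*$ between Eq.~(\ref{p}) and $N_\sigma=2R/(3\sigma_*)$, and using Eqs.~(\ref{width}) and (\ref{r}), we arrive at
\begin{align}
m_\sigma=\frac{16\,\GE(5/4)^4}{81}\,\frac{v^2}{\tilde m}\,\frac{\beta^2\,S(\eta)^2}{(8/r-\cN)^2}.
\label{master}
\end{align}
For a constant width, Eq.~(\ref{beta}) turns this into a bound that is independent of $\sigma_*$,
\begin{align}
m_\sigma\le m_{\max}\equiv\frac{807~{\rm GeV}^2}{\tilde m}\,\frac{S(\eta)^2}{(8/r-\cN)^2}
<2.63\times10^{10}~{\rm GeV}\ S(\eta)^2\,\frac{\rm meV}{\tilde m}.
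\label{mmax}
\end{align}
The last step uses $r<0.034$ and $\cN\le60$.
For $\eta\gg1$ the right-hand side is $7.5\times10^8~{\rm GeV}\,({\rm meV}/\tilde m)^2/\xi$.
Since $\beta\ge1/4$ at $R=1/2$, the coefficient in $m_{\max}$ is optimal to within a factor $(4\beta_{\max})^2=1.6$.
For a temperature-dependent rate, Eq.~(\ref{RT}) gives instead
\begin{align}
m_\sigma\le2.27\left[2+\frac K2\Big(\frac{m_\sigma}{T_b}\Big)^2\right]m_{\max}.
\label{robust}
\end{align}
At fixed $m_\sigma/T_b$, both bounds decrease with $\tilde m$.
Inserting Eq.~(\ref{mtilde}) therefore gives limits for every matrix $O$ of the seesaw with two right-handed neutrinos.
They are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcc|cc|cc}
\hline
Hierarchy & $K$ & $S$ & Ref.~\cite{hty} & $S=1$ & Eq.~(\ref{mmax}) & Eq.~(\ref{robust})\\
\hline
normal & 11.1 & 0.057 & $2.0\times10^{10}$ & $3.0\times10^9$ & $1.0\times10^7$ & $5.5\times10^8$\\
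inverted & 63.1 & 0.024 & $5.6\times10^{9}$ & $5.3\times10^8$ & $3.1\times10^5$ & $9.0\times10^7$\\
\hline
\end{tabular}
\caption{Upper limits on $m_\sigma$ in GeV.
Those of Ref.~\cite{hty} are quoted there for $\sigma_*=0.05$.
The column $S=1$ is Eq.~(\ref{mmax}) with present data but no thermal mass.
The last column takes $T_b=m_\sigma/2$.}
\label{tab}
\end{center}
\end{table}

We draw the following conclusions.
\begin{itemize}
\item
Most of the change comes from the plasma.
With $S=1$, $r=0.07$ and $\cN=58$, the expression for $m_{\max}$ gives $3\times10^{10}$~GeV and $5\times10^9$~GeV, close to the numerical limits of Ref.~\cite{hty}.
The newer bound on $r$ lowers these by a factor of ten, and the thermal mass by further factors $S^{-2}\simeq300$ and $1700$.
Since $K\gg1$ here, the constant width is a modeling assumption, which the last column avoids.
That column still lies below the column $S=1$.
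It also lies below the scale of about $10^9$~GeV required by hierarchical thermal leptogenesis~\cite{di}.

\item
For a constant width, Eqs.~(\ref{fnl}) and (\ref{fbounds}) imply $f_{\rm NL}>-\frac54w^2$ for all parameters.
Away from the mass ceiling, $f_{\rm NL}$ is almost fixed.
If $m_\sigma<m_{\max}/28$, Eqs.~(\ref{master}) and (\ref{beta}) give $R(1-R)<0.0598$, so that $R<0.0639$ or $R>0.9361$.
The first option gives $f_{\rm NL}>9.4$, which Eq.~(\ref{data}) excludes at $2\sigma$.
The second gives
\begin{align}
-1.25\Big(1-\frac{r\cN}{8}\Big)^2<f_{\rm NL}<-1.11\Big(1-\frac{r\cN}{8}\Big)^2 .
\label{window}
\end{align}
An allowed $f_{\rm NL}$ outside this window would place $m_\sigma$ between $m_{\max}/28$ and $m_{\max}$, evaluated at the true value of $r$.

\item
With one inflaton, $\bar\mu=1/\cN$.
Then $n_s>0.9757$ for $\cN\ge50$ and $r<0.034$, more than $2.3\sigma$ above the CMB value.
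This is the known weakness of the two-field model~\cite{efs,bcl}, and the plasma does not remove it.
\end{itemize}

We therefore turn to several inflatons.
In Eq.~(\ref{ns}), ${\cal V}\ge0$, and $\bar\mu\cN=\langle\mu\rangle\langle1/\mu\rangle\ge1$ by the Cauchy--Schwarz inequality.
For any number of quadratic inflatons,
\begin{align}
n_s\le1-\frac1\cN-\frac r8,\qquad
\alpha_s\ge-\Big(1-n_s-\frac r8\Big)^2-\frac{r^2}{64}>-(1-n_s)^2 .
\label{region}
\end{align}
The first inequality is the reddening known from multi-field quadratic inflation~\cite{nflation}.
The second says that a running below about $-1.5\times10^{-3}$ would exclude the whole class for $n_s$ in its present $2\sigma$ range.
A similar limit was found for a single inflaton in Ref.~\cite{fky}.

Two inflatons already reach every point with $0<r<8/\cN$ at which the inequalities in Eq.~(\ref{region}) are strict, as long as the resulting $\mu_i$ are small enough for slow roll.
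To see this, let $\mu_2,\mu_3$ be the roots of $\Pi(\mu)=\mu^2-c_1\mu+c_0$.
The identities $\langle\Pi\rangle=\langle\Pi/\mu\rangle=0$ force
\begin{align}
c_0=\frac{{\cal V}}{\bar\mu\cN-1},\qquad c_1=\bar\mu+\cN c_0 ,
\end{align}
where $\bar\mu$ and ${\cal V}$ are read off from Eq.~(\ref{ns}).
Conversely, these coefficients give $\Pi(0)>0$ and $\Pi(\bar\mu)=-{\cal V}<0$, so the roots satisfy $0<\mu_2<\bar\mu<\mu_3$.
There are unique positive weights $\Omega_2,\Omega_3$ with mean $\bar\mu$, and the same two identities return the prescribed $\cN$ and ${\cal V}$.
By Eq.~(\ref{r}), the two heavy Majorana masses are then determined by the observables and $\cN$:
\begin{align}
M_{3,2}^2=\frac{3\pi^2}{8}P_\zeta\,r\left(c_1\pm\sqrt{c_1^2-4c_0}\right).
\end{align}

As an example, take the normal hierarchy with $m_1=10^{-5}$~eV, and let $O$ be the permutation that pairs $N_1,N_2,N_3$ with $m_1,m_3,m_2$.
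The neutrino masses and mixings are reproduced by construction.
Let $N_1$ be the curvaton and choose
\begin{align}
M_3=5M_2,\qquad\phi_{3*}^2=138,\qquad\phi_{2*}^2=78,\qquad\sigma_*=0.03,\qquad m_\sigma=10^7~{\rm GeV}.
\end{align}
Here $K=0.013$, so the width can be taken constant.
We have $S=0.940$ and $p=541$, and Eq.~(\ref{pbounds}) gives $0.998<R<1$.
With $\cN=54$, $\bar\mu=0.02774$ and ${\cal V}=1.6\times10^{-5}$, we obtain
\begin{align}
n_s=0.9704,\quad r=0.015,\quad\alpha_s=-7.6\times10^{-4},\quad f_{\rm NL}=-1.0,\quad\tau_{\rm NL}=1.6 .
\end{align}
This is within $1\sigma$ of both values of $n_s$ and of $f_{\rm NL}$ in Eq.~(\ref{data}), and $r$ is less than half its limit.
The example of Ref.~\cite{efs}, with $n_s=0.959$ and $r=0.042$, is no longer allowed.

The amplitude $P_\zeta=2.1\times10^{-9}$ fixes $M_3=6.2\times10^{12}$~GeV and $M_2=1.2\times10^{12}$~GeV.
Thus $\Gamma_\phi=\Gamma_2=2.0\times10^8~{\rm GeV}=20\,m_\sigma$, in accord with assumption (ii).
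Entropy bookkeeping for the pivot scale $0.05~{\rm Mpc}^{-1}$ requires
\begin{align}
N_*\simeq61.0+\frac14\ln\frac{V_*^2}{\rho_{\rm end}}-\frac1{12}\ln\frac{\rho_{\rm end}}{3\Gamma_\phi^2}-\frac13\ln\Sigma
\end{align}
$e$-folds of inflation.
With the density at the end of inflation $\rho_{\rm end}\simeq M_2^2$ and $\Sigma\simeq p$, this gives $N_*\simeq54$, matching $\cN$.
An error of one $e$-fold can be absorbed in $\phi_{2*}$ and shifts $n_s$ by less than $10^{-4}$.

\section{Corrections to the thermal history}

We first check that the curvaton does not make $L$ and $H_u$ heavy compared with $T$.
As a function of conformal time $\lambda=2\sqrt t$, the variable $g=\sqrt t\,\sigma$ obeys $g_{\lambda\lambda}+(\kappa+m_\sigma^2t)g=0$ by Eq.~(\ref{eom}), with $g=0$ and $g_\lambda=\sigma_*/2$ initially.
The frequency increases, so $g^2+g_\lambda^2/(\kappa+m_\sigma^2t)$ cannot increase.
Hence $t\sigma^2\le\sigma_*^2/(4\kappa)$, which is equivalent to
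\begin{align}
\frac{h|N|}{T}\le\frac{b\,\sigma_*}{\sqrt\xi}.
\end{align}
For a constant width, $R<1$ and $N_\sigma^2>175$ imply $\sigma_*<0.051$, so the ratio stays below $0.26$.
For a general $\Gamma(T)$ we retain $b\sigma_*\ll1$ as part of assumption (iii).

The thermal mass falls below $m_\sigma$ at $t=\kappa/m_\sigma^2$, that is, at $T\sim m_\sigma/h$.
By Eq.~(\ref{S}), the curvaton then carries a fraction $O(\sigma_*^2)$ of the energy.
A dissipation rate of at most $h^2T$ gives $\Gamma/H\lesssim4\pi Kh$ up to that time, which is below $0.02$ at the constant-width limits of Table~\ref{tab}.

If $hh^\dagger$ is not diagonal, the plasma also mixes $\sigma$ with a heavy sneutrino $N_j$.
By second-order perturbation theory and the Cauchy--Schwarz inequality, this changes $m_T^2$ by a fraction of at most about $(hh^\dagger)_{jj}T^2/(2M_j^2)$.
For $\tilde m_j=50$~meV, $M_j=7\times10^{12}$~GeV and $H=4\times10^8$~GeV, the fraction is $2\%$.
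Our use of a general matrix $O$ presupposes that it is small.

Finally we consider assumption (ii).
For a single inflaton with effective neutrino mass $50$~meV, Eqs.~(\ref{width}) and (\ref{r}) give $\Gamma_\phi\simeq7\times10^9~{\rm GeV}\,(r/0.034)$.
At the constant-width limits of Table~\ref{tab}, $\kappa/\Gamma_\phi$ is $0.05$ for the normal hierarchy and $0.01$ for the inverted one, so the assumption holds.
At the limits in the last column $\kappa/\Gamma_\phi$ is about 3, so those numbers apply strictly only if reheating is faster.

To see what a late reheating does, we solve the opposite limit $\kappa\gg\Gamma_\phi$, with the thermal mass dominant at the onset.
We assume perturbative inflaton decay and prompt thermalization.
While the inflaton dominates, $\rho_\gamma=4\Gamma_\phi/(5t)$ and $m_T^2=4\kappa\sqrt{\Gamma_\phi/(15t)}$.
In terms of $\vartheta=\int m_T\,\dd t=\frac43m_Tt$, the solution is
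\begin{align}
\sigma=\sigma_*\,\GE(5/3)\,(2/\vartheta)^{2/3}J_{2/3}(\vartheta).
\end{align}
The background follows from Eq.~(\ref{y}) with $x=\Gamma_\phi t$, $\nu=1$ and $y'(0)=0$.
There $y'^2\le4\sqrt y$, so $y^{3/2}\le\frac94x^2$, with equality as $x\to0$.
This implies $y'(\infty)\ge(4/9)^{1/3}\GE(1/3)=2.044$.
Normalizing $a^2\simeq t$ at late times, we get $a^3\le0.77\,\Gamma_\phi^{1/2}t^2$ at early times.
The conserved comoving number of curvaton quanta is then
\begin{align}
n_\sigma a^3=\frac{2^{4/3}\GE(5/3)^2}{\pi}\,\sigma_*^2\,\big[a^3m_T\big]_{\vartheta=1}
\le0.252\,\sigma_*^2\,\Gamma_\phi^{1/6}\kappa^{-2/3}.
\end{align}
For $\eta\gg1$, Eq.~(\ref{S}) corresponds to $n_\sigma a^3=\sigma_*^2/(8\sqrt\kappa)$.
Late reheating thus multiplies $S$ by at most $2.02\,(\Gamma_\phi/\kappa)^{1/6}$, and the mass bounds by at most $4.1\,(\Gamma_\phi/\kappa)^{1/3}$.
For the two cases in Table~\ref{tab} with constant width, this is incompatible with $\kappa\gg\Gamma_\phi$, so no allowed region reappears in that limit.
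We have not solved the crossover $\kappa\sim\Gamma_\phi$, where the two limiting expressions for the abundance differ by a factor of about two.

\section{Summary}

We have studied sneutrino inflatons accompanied by a sneutrino curvaton, without a Yukawa ansatz and without the sudden-decay approximation.
The thermal mass reduces the curvaton abundance by the factor $S(\eta)$ of Eq.~(\ref{S}), where $\eta=\pi K/2$ at leading order.
The decay obeys the inequalities Eqs.~(\ref{Qbounds}) and (\ref{RT}), which hold for any curvaton described by Eq.~(\ref{fluid}).
Together they give the mass relation Eq.~(\ref{master}), the limits in Table~\ref{tab}, and the window Eq.~(\ref{window}) for $f_{\rm NL}$.
With a third sneutrino the scenario fits present data within $1\sigma$, and a measurement of $r$ and $\alpha_s$ would determine both inflaton masses.

The limits hold under assumptions (i)--(iii), and those in Table~\ref{tab} scale as $1/\xi$ with corrections to the thermal mass.
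We have not addressed the stabilization of the modulus, or the origin of baryons and dark matter and their isocurvature perturbations.
These can constrain the scenario further.

\end{document}
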